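\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Sample Complexity of $k$-Means in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well $k$ centers can be learned from $n$ samples when the dimension is unrestricted. The minimax excess risk of $k$-means was known to be $\sqrt{k/n}$ up to factors logarithmic in $k$ and $n$, and it was open whether any such factor is needed. We show that the logarithms of $n$ can be removed and that a logarithm of $k$ cannot. Empirical risk minimization has excess risk $O(\sqrt{k\log k/n})$. By contrast, every estimator needs $\Omega(k\log k/\log\log k)$ samples to get below a fixed constant excess risk. This determines the best bound of the form $c(k)/\sqrt n$ up to a factor $\sqrt{\log\log k}$.

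For uniform convergence we leave no gap. Once $n\ge k\log^2k$, the worst-case generalization gap of $k$-means and the Rademacher complexity of maxima of $k$ linear functions are both $\Theta(\sqrt{k\log k/n})$.
\end{abstract}

\section{Introduction}

\paragraph{Motivation and problem statement.}
Learning a $k$-means clustering from data, also called empirical quantizer design, is a basic problem of unsupervised learning. Let $B$ be the unit ball of an infinite-dimensional separable Hilbert space $H$, and let $P$ be a distribution on $B$. The risk of centers $c=(c_1,\dots,c_k)$ is
\[
R_P(c)=\E_{X\sim P}\min_{j\le k}\|X-c_j\|^2 .
\]
An estimator, possibly randomized, sees $n$ independent samples and outputs $k$ centers $\hat c$. The \emph{minimax excess risk} is
\[
\Delta(n,k)=\inf_{\hat c}\ \sup_P\ \Big(\E R_P(\hat c)-\inf_cR_P(c)\Big).
\]
This dimension-free quantity is the relevant one for kernel methods and for high-dimensional data.

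Bartlett, Linder and Lugosi~\cite{BLL98} proved a lower bound in $\RR^d$ which gives $\Delta(n,k)=\Omega(\sqrt{k/n})$ when $n$ is at least a constant multiple of $k$. Biau, Devroye and Lugosi~\cite{BDL08} proved the upper bound $O(k/\sqrt n)$. A sequence of works brought this down to $\sqrt{k/n}$ times logarithmic factors~\cite{FMN16,FR19,Liu21,AC21,BLST23}. The strongest bound known to us is $O(\sqrt{k\log k/n}\,\log(n/k))$, due to Appert and Catoni~\cite{AC21}. As far as we know the order of the lower bound has not changed since~\cite{BLL98}, which left open whether $\sqrt{k/n}$ is the true rate.

The upper bounds go through uniform convergence. With $R_n$ the empirical risk and $\epsilon_i$ independent random signs, define
\begin{align*}
\Dev(n,k)&=\sup_P\ \E\sup_{c\in B^k}|R_n(c)-R_P(c)|,\\
\Rad(n,k)&=\sup_{x_1,\dots,x_n\in B}\ \frac1n\,\E\sup_{w\in B^k}\sum_{i=1}^n\epsilon_i\max_{j\le k}\ip{w_j}{x_i}.
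\end{align*}
The second quantity has been studied for its own sake~\cite{Kon18,FR19,AK24}, again with logarithmic gaps. A factor $\log k$ is known to occur in the VC dimension of unions of $k$ halfspaces~\cite{CMK19}. That result concerns indicator functions with no margin, and does not bound the quantities above.

Our lower bounds resemble arguments of Bubeck, Rabani and Sellke~\cite{BRS}, from their study of online optimization with $k$ actions. They prove a regret lower bound for $k$-means by giving the input many equally good clusterings, one of which wins by chance. Each group of centers has two options there, as in~\cite{BLL98}, and this produces the factor $\sqrt k$. For a finite set of actions with unrestricted losses they gain a further logarithm, by letting each of the $k$ actions be the luckiest of many candidates. We show that a similar mechanism can be realized by points in a Hilbert space. The difficulty is that many clusters through a common point tend to force a much larger cluster, which is easy to learn.

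\paragraph{Our results.}
We prove that $\Delta(n,k)\ge 1/3200$ whenever $k$ is large and $n\le ck\log k/\log\log k$, for an absolute constant $c>0$. Hence no estimator has excess risk $O(\sqrt{k/n})$ for all $k$ and $n$. The hard distributions live on an interleaved random linear code. In the other direction, we prove that $\Rad$, $\Dev$ and $\Delta$ are all $O(\sqrt{k\log k/n})$, with no logarithm of $n$. Together these give, for large $k$,
\[
\sqrt{\frac{k\log k}{\log\log k}}\ \lesssim\ \sup_n\sqrt n\,\Delta(n,k)\ \lesssim\ \sqrt{k\log k},
\]
where $\lesssim$ hides absolute constants. For $\Rad$ and $\Dev$ we prove a matching lower bound for all large $k$ and all $n\ge k\log^2k$.

Two gaps remain for $\Delta$. One is the factor $\log\log k$. The other is that our lower bound is at constant accuracy, so it does not determine the behavior for fixed $k$ as $n\to\infty$.

\section{Lower Bounds from Many Competing Clusterings}

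In both constructions below, every point belongs to a large number of candidate clusters. A random set of points then contains enough candidates to cover much of it.

\subsection{The grid case}

We begin with uniform convergence, where rectangles in a grid suffice.

\begin{thm}\label{thm:grid}
If $k\ge2^{10}$ and $n\ge k\log^2k$, then $\Rad(n,k)$ and $\Dev(n,k)$ are $\Omega(\sqrt{k\log k/n})$.
\end{thm}

\begin{proof}
Let $s=\lfloor(\log_2k)/8\rfloor$ and $N=s\lfloor\sqrt k\rfloor$, so that $32\le N\le\sqrt n$. Take orthonormal vectors $e_0,e_1,\dots,e_N,e'_1,\dots,e'_N$. Let $P$ be uniform on the points $x_{ab}=(e_a+e'_b)/\sqrt2$ with $a,b\in[N]$, which we identify with the cells of a grid.

A \emph{box} is a set $I\times J$ of cells with $|I|=|J|=s$. Its center is $(\sum_{a\in I}e_a+\sum_{b\in J}e'_b)/\sqrt{2s}$. We also split the rows into $N/s$ groups $I$ of size $s$, and give each group the center $\sum_{a\in I}e_a/\sqrt{2s}+e_0/\sqrt2$. All these centers are unit vectors. Let $U$ be a union of at most $k/2$ boxes. Using their centers and the group centers, with repetitions to reach $k$, we get
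\begin{equation}\label{eq:grid}
\max_j\ip{w_j}{x}=\frac{1+\mathbf 1_U(x)}{2\sqrt s},\qquad
\min_j\|x-w_j\|^2=2-\frac{1+\mathbf 1_U(x)}{\sqrt s}.
\end{equation}

By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, a set of cells containing no box has at most $(s-1)^{1/s}N^{2-1/s}+(s-1)N$ elements. This is less than $N^2/4$, because $N\ge2^{4s}$ and $N\ge 8s$. So from any set of at least $N^2/2$ cells we can greedily extract $\lceil N^2/(4s^2)\rceil\le k/2$ disjoint boxes, covering at least $N^2/4$ cells.

Draw $X_1,\dots,X_n$ from $P$, and for a cell $x$ let $S_x=\sum_{i:X_i=x}\epsilon_i$. We can write $S_x=\xi_x|S_x|$, where the $\xi_x$ are independent uniform signs, independent of all the magnitudes. With $\mu=n/N^2\ge1$ we have $\E S_x^2=\mu$ and $\E S_x^4\le4\mu^2$, so H\"older's inequality gives $\E|S_x|\ge\sqrt\mu/2$. With probability at least $1/2$, at least half of the signs are positive. In that case let $U$ be the union of the boxes extracted from the positive cells, and otherwise let $U$ be empty. As $U$ depends only on the signs,
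\[
\E\sum_i\epsilon_i\mathbf 1_U(X_i)=\E|U|\cdot\E|S_x|\ge\frac{N\sqrt n}{16}.
\]
By \eqref{eq:grid}, $\Rad(n,k)\ge N/(32\sqrt{sn})$, which has the required order.

For $\Dev$ we use the standard desymmetrization inequality (see~\cite[Lemma 6.3]{LT91}): for a class of $[0,1]$-valued functions,
\[
\E\sup_f\Big|\frac1n\sum_if(X_i)-\E f\Big|\ge\frac1{2n}\E\sup_f\sum_i\epsilon_if(X_i)-\frac1{2\sqrt n}.
\]
Applied to the functions $\mathbf 1_U$, it gives $\Dev(n,k)\ge N/(64\sqrt{sn})$.
\end{proof}

\subsection{No estimator can do with $O(k)$ samples}

Theorem~\ref{thm:grid} says nothing about $\Delta$. A whole row of the grid is a far better cluster than a box, so a learner has no use for boxes. We now construct an instance in which the small candidate clusters are the only good ones.

\begin{thm}\label{thm:minimax}
There is an absolute constant $c>0$ such that $\Delta(n,k)\ge1/3200$ for all sufficiently large $k$ and all $n\le ck\log k/\log\log k$.
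\end{thm}

We first build a point set in which each point lies in exponentially many tight clusters of size $T$, while all sets of size much larger than $T$ are loose (Lemma~\ref{lem:geometry}). The hard distribution is uniform on a random subset of these points. The subset is almost covered by $k$ tight clusters, but the learner cannot find them without seeing a constant fraction of it.

Fix $\eta=1/400$. For $v\in\FF_2^m$ let $s(v)=((-1)^{v_i})_{i\le m}$, and let the \emph{bias} $\beta(v)$ be the average of the entries of $s(v)$.

\begin{lemma}\label{lem:code}
There is an absolute constant $m_0\ge 40/\eta$ such that for all large $d$ there is a linear code $V\subset\FF_2^m$ of dimension $d$ with the following properties.
\begin{enumerate}
\item[(a)] Every nonzero $v\in V$ has $\beta(v)\le2\eta$.
\item[(b)] At least $2^{d/3}$ nonzero words $u\in V$ have $\beta(u)\ge\eta$. We call them \emph{good}.
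\item[(c)] The average of $s(v)$ over any set of at least $m_0$ codewords has squared norm at most $\eta m/4$.
\end{enumerate}
\end{lemma}

A random code works, and the proof is in Appendix~\ref{app:code}.

Let $T=2^\tau$, and let $G$ be the additive group of $\tau\times m$ matrices whose rows lie in $V$. This is an interleaved code, as in~\cite{GGR11}. Map $x\in G$ to the unit vector $\phi(x)$ that has one coordinate for each pair (column index, element of $\FF_2^\tau$), equal to $m^{-1/2}$ if that column of $x$ is that element and to $0$ otherwise. Then $\ip{\phi(x)}{\phi(y)}=K(x-y)$, where $K(x)$ is the fraction of zero columns of $x$. Averaging characters over $\alpha\in\FF_2^\tau$ gives $K(x)=\E_\alpha\beta(\alpha^\top x)$, and $\alpha^\top x$ is uniform on the row space of $x$. Thus by (a),
\begin{equation}\label{eq:K}
K(av^\top)=\frac{1+\beta(v)}2\le\frac12+\eta\quad(a,v\ne0),\qquad
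K(x)\le\frac14+2\eta\quad(\mathrm{rank}\,x\ge2).
\end{equation}

Our \emph{atoms} are the elements of $r$ copies of $G$, placed by $\phi$ in mutually orthogonal subspaces of $H$. A \emph{line} is a set $\{x+au^\top:a\in\FF_2^\tau\}$ inside one copy, where $u$ is good. It has $T$ atoms.

\begin{lemma}\label{lem:geometry}
Let $\Lambda=2m_0$.
\begin{enumerate}
\item[(i)] Every atom of a line is at squared distance at most $\frac12-\frac\eta2$ from the line's centroid.
\item[(ii)] For every $c\in H$, fewer than $\Lambda T$ atoms are at squared distance less than $\frac12-\frac\eta4$ from $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the squared distance equals $1-\E_aK(au^\top)\le1-(1+\eta)/2$.

For (ii), let $Y$ be a set of at least $\Lambda T$ atoms, let $y,y'$ be independent and uniform in $Y$, and put $\bar K=\E\ip{\phi(y)}{\phi(y')}$. The mean squared distance from $Y$ to any point is at least $1-\bar K$. It therefore suffices to show that $\bar K\le\frac12+\frac\eta4$. Suppose not. Note that $1/|Y|\le T/|Y|\le\eta/40$.

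Call two atoms \emph{far} if they lie in different copies or their difference has rank at least $2$. Let $p$ be the probability that $y,y'$ are far. By \eqref{eq:K},
\[
\bar K\le\frac1{|Y|}+\frac12+\eta-p\Big(\frac14-\eta\Big),
\]
so $p\le5\eta$. Hence some $x_0\in Y$ is far from at most a $5\eta$ fraction of $Y$. The set $Y_1$ of atoms $y\in Y$ in the copy of $x_0$ with $\mathrm{rank}(y-x_0)=1$ then has measure at least $1-6\eta$.

For $y\in Y_1$ write $y-x_0=a_yv_y^\top$. Distinct nonzero vectors over $\FF_2$ are independent, so $y,y'\in Y_1$ are far unless $a_y=a_{y'}$ or $v_y=v_{y'}$. At most $T$ atoms share a value of $v_y$, so the second case has probability at most $\eta$. Consequently
\[
\Pr[y,y'\in Y_1,\ a_y=a_{y'}]\ge1-12\eta-5\eta-\eta .
\]
It follows that for some $a$ the set $Y_2=\{y\in Y_1:a_y=a\}$ has measure at least $1-18\eta$.

The words $v_y$ with $y\in Y_2$ are distinct, and there are at least $m_0$ of them. For $y,y'\in Y_2$ the inner product is $\frac12+\frac1{2m}\ip{s(v_y)}{s(v_{y'})}$. By (c), its average over $Y_2\times Y_2$ is at most $\frac12+\frac\eta8$. The other pairs have probability at most $36\eta$, and inner product at most $\frac12+\eta$ unless $y=y'$. So
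\[
\bar K\le\frac12+\frac\eta8+36\eta^2+\frac\eta{40}<\frac12+\frac\eta4,
\]
a contradiction.
\end{proof}

We can now define the hard distributions.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Set $\kappa=\eta/24$ and $\gamma=\ln(1/\kappa)$. Let $q$ be the least integer for which $\delta=2^{-q}$ is at most $\kappa^2/(4\Lambda\gamma)$. All of these are absolute constants.

Given $k$, let $\tau$ be the largest integer with $2^{3q\tau2^\tau}\le k$, and take $T=2^\tau$ and $d=3qT$. Then $|G|\le k$ and $T\gtrsim\log k/\log\log k$. Let $r$ be the largest integer for which $N:=r\delta|G|$ is at most $\kappa T(k-1)/\gamma$. For large $k$ we have $r\ge1$, and so
\begin{equation}\label{eq:N}
\frac{\kappa Tk}{4\gamma}\le N\le\frac{\kappa T(k-1)}\gamma .
\end{equation}
We prove the bound for every $n\le\kappa N$.

Choose injective linear maps $\psi_1,\psi_2,\psi_3$ from $\FF_2^q$ onto three independent subspaces of $V$. Let $G_0$ be the group of matrices with rows $\psi_1(h),\psi_2(h),\psi_3(h),0,\dots,0$, for $h\in\FF_2^q$. Its nonzero elements have rank $3$. The cosets of $G_0$ split the atoms into $N$ \emph{blocks} of size $1/\delta$. Form a set $S$ by picking one atom uniformly and independently from each block, and let $P_S$ be uniform on $\phi(S)$.

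\emph{The optimum is small.} Let $M\ge2^{qT}$ be the number of good words. The $M$ lines through an atom $x$ meet only in $x$. Any two atoms in their union differ by a matrix of rank at most $2$, so they lie in different blocks.

Select each line contained in $S$ independently with probability $\rho=\gamma/(M\delta^{T-1})\le\gamma\delta\le1$. Given $x\in S$, the probability that no selected line contains $x$ is exactly $(1-\rho\delta^{T-1})^M\le\kappa$. The expected number of selected lines is
\[
\rho\,\delta^T\cdot\frac{r|G|M}T=\frac{\gamma N}T .
\]
By \eqref{eq:N} and Markov's inequality, this number exceeds $k-1$ with probability at most $\kappa$. Use the origin as one center, and add the centroids of the selected lines if there are at most $k-1$ of them. Every atom costs at most $1$, so Lemma~\ref{lem:geometry}(i) gives
\[
\E\inf_cR_{P_S}(c)\le\frac12-\frac\eta2+2\kappa .
\]

\emph{The estimator's risk is larger.} Condition on the sample and on the output $\hat c$. Let $Z$ be the set of atoms at squared distance less than $\frac12-\frac\eta4$ from some center of $\hat c$. By Lemma~\ref{lem:geometry}(ii), $|Z|\le\Lambda Tk$. A sample from $P_S$ is obtained by choosing a uniform block and revealing its atom. So in each block not hit by the sample, the atom of $S$ is still uniform. Therefore
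\[
\frac{\E|S\cap Z|}N\le\frac nN+\frac{\delta\Lambda Tk}N\le2\kappa,
\]
using \eqref{eq:N} and the choice of $\delta$. Hence
\[
\E R_{P_S}(\hat c)\ge\Big(\frac12-\frac\eta4\Big)(1-2\kappa)\ge\frac12-\frac\eta4-\kappa .
\]
Averaged over $S$, the excess risk is at least $\frac\eta4-3\kappa=\frac\eta8=\frac1{3200}$. Some $S$ attains this value.
\end{proof}

\section{An Upper Bound with No Logarithm of $n$}

In this section we show that Theorem~\ref{thm:grid} is tight.

\begin{thm}\label{thm:upper}
For all $n\ge1$ and $k\ge2$, $\Rad(n,k)=O(\sqrt{k\log k/n})$.
\end{thm}

The usual chaining argument pays the same amount at each of about $\log n$ scales. We instead reveal the maximizing centers gradually, with $O(2^\ell)$ nats of information at step $\ell$. We bound the contribution of step $\ell$ by a product of two factors, each square-summable over $\ell$. The first measures the variance of the centers that is removed at that step, and its squares sum to at most $k$. The second is a normalized prediction error, and its squares sum to $O(n\log k)$.

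Chaining along information appears in~\cite{AAV18}. Square-summable increments are also the mechanism in van Handel's interpolation method~\cite{vH18}. Lemma~\ref{lem:split} is in the spirit of Eldan's low-entropy decompositions~\cite{Eld20}, and the comparison with a posterior sample is borrowed from the analysis of Thompson sampling~\cite{RV16}. We prove the forms that we need.

\subsection{Sub-Gaussian partitions}

We work on $\{\pm1\}^n$ with the uniform measure. For a partition $\cP$, let $\Ent(\cP)$ be its entropy in nats. For a random vector $h$, write $\|h\|_{L^2}=(\E\|h\|^2)^{1/2}$. The first lemma is standard.

\begin{lemma}\label{lem:level1}
If $h:\{\pm1\}^n\to\RR^n$ is constant on the cells of $\cP$, then $\E\ip\epsilon h\le\sqrt{2\Ent(\cP)}\,\|h\|_{L^2}$.
\end{lemma}

\begin{proof}
For a cell $A$ and a unit vector $z$, Jensen's inequality gives $\exp(t\E[\ip\epsilon z\mid A])\le e^{t^2/2}/\Pr[A]$. Optimizing over $t$ and $z$ yields $\|\E[\epsilon\mid A]\|^2\le2\ln(1/\Pr[A])$. Now apply Cauchy--Schwarz over the cells.
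\end{proof}

Fix a random vector $W$ in a Euclidean space, and let $v(\cP)=\|W-\E[W\mid\cP]\|_{L^2}^2$. Define $\sigma(\cP)\ge0$ by
\[
\sigma(\cP)^2=\max_{A\in\cP}\ \max_{\emptyset\ne E\subseteq A}\ \frac{\|\E[W\mid E]-\E[W\mid A]\|^2}{\ln(e/\Pr[E\mid A])}.
\]
If $\sigma=\sigma(\cP)=0$, then $W$ is constant on each cell. Otherwise, let $z$ be a unit vector and $\zeta=\ip{W-\E[W\mid\cP]}z$. Taking $E=A\cap\{\pm\zeta>u\}$ shows that $\Pr[|\zeta|>u\mid A]\le2e^{1-u^2/\sigma^2}$. Integrating, and then using Jensen's inequality,
\begin{equation}\label{eq:subg}
\E\big[e^{\zeta^2/(7\sigma^2)}\bigm|\cP\big]\le1+\frac{2e}6\le2,\qquad \E[\zeta^2\mid\cP]\le5\sigma^2 .
\end{equation}

\begin{lemma}\label{lem:split}
For every partition $\cP$ and every $h>0$, there are a refinement $\cP'$ of $\cP$ and a refinement $\cP''$ of $\cP'$ such that
\[
\Ent(\cP'')\le\Ent(\cP)+h+1,\qquad h\,\sigma(\cP')^2\le v(\cP)-v(\cP'').
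\]
\end{lemma}

\begin{proof}
Starting from $\cP$, repeatedly take a pair $(A,E)$ attaining the current value of $\sigma$, and split $A$ into $E$ and $A\setminus E$. Stop when $\sigma=0$ or when the entropy has grown by at least $h$. Let $\cP''$ be the last partition, and let $\cP'$ be a partition of least $\sigma$ in the run.

Consider one split, with $p=\Pr[E\mid A]$. It raises the entropy by at most $\Pr[A]\,p\ln(e/p)\le1$. It lowers $v$ by at least
\[
\Pr[A]\,p\,\|\E[W\mid E]-\E[W\mid A]\|^2=\sigma^2\Pr[A]\,p\ln(e/p).
\]
So $v$ drops by at least $\sigma(\cP')^2$ times the gain in entropy. Either the total gain is at least $h$, or $\sigma(\cP')=0$.
\end{proof}

\subsection{From partitions to Rademacher complexity}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $x_1,\dots,x_n\in B$. We work in their span, in an orthonormal basis that diagonalizes $\sum_ix_ix_i^\top$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, padded with zeros, sum to at most $n$.

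Let $W=W(\epsilon)=(W_1,\dots,W_k)$ attain the supremum in the definition of $\Rad$. We view it as one vector with coordinates $W_{ja}$, so $\|W\|^2\le k$. Let $f_i=\max_j\ip{W_j}{x_i}$, and let $J_i$ be an index attaining this maximum. We must show that $\E\ip\epsilon f\lesssim\sqrt{nk\log k}$. Put $v_{ja}=\E W_{ja}^2$.

\emph{The filtration.} At step $\ell\ge0$ we round the leading coordinates. Let $\cQ_\ell$ be the partition generated by the integers
\[
Q_{ja}=\Big\lfloor\frac{2^\ell\,W_{ja}}{a\sqrt{v_{ja}}}\Big\rfloor,\qquad j\le k,\quad a\le2^\ell/k^2,\quad v_{ja}>0.
\]
An integer variable with $\E|Q|\le\mu$ has entropy at most $\ln(\mu+1)+1+\ln2$, by comparison with a geometric variable. Here $\E|Q_{ja}|\le2^\ell/a+1$, so $Q_{ja}$ has entropy at most $\ln(2^\ell/a)+3$. Summing,
\[
\Ent(\cQ_\ell)\le k\cdot\frac{2^\ell}{k^2}(2\ln k+4)\le3\cdot2^\ell .
\]
Let $\cP''_{-1}$ be trivial. For $\ell=0,1,\dots$, apply Lemma~\ref{lem:split} with $h=2^\ell$ to the common refinement of $\cP''_{\ell-1}$ and $\cQ_\ell$. Call the resulting partitions $\cP_\ell$ and $\cP''_\ell$, and put $\sigma_\ell=\sigma(\cP_\ell)$. The partitions are nested, and the drops in $v$ telescope. Thus
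\begin{equation}\label{eq:budget}
\Ent(\cP_\ell)\le10\cdot2^\ell,\qquad\sum_\ell2^\ell\sigma_\ell^2\le k .
\end{equation}
Entropies never exceed $n\ln2$, so $\sigma_\ell=0$ once $2^\ell>n$. From then on $W$ is constant on cells, and the sums over $\ell$ below terminate.

Apply Lemma~\ref{lem:level1} to $\E[f\mid\cP_0]$, whose entries lie in $[-1,1]$, and to each increment of the martingale $\E[f\mid\cP_\ell]$. This gives
\begin{equation}\label{eq:chain}
\E\ip\epsilon f\lesssim\sqrt n+\sum_\ell2^{\ell/2}\,\|f-\E[f\mid\cP_\ell]\|_{L^2}.
\end{equation}

\emph{The error at one step.} Given $\cP_\ell$, let $W'$ be an independent copy of $W$, with values $f'_i$. Since $f'_i\ge\ip{W'_{J_i}}{x_i}$,
\[
\E\big(f_i-\E[f_i\mid\cP_\ell]\big)^2=\E(f_i-f'_i)_+^2\le\E\ip{W_{J_i}-W'_{J_i}}{x_i}^2 .
\]
Write $x_i=y_i^\ell+z_i^\ell$, where $y_i^\ell$ is the projection on the \emph{band} of coordinates $2^\ell/k^2<a\le2^\ell$. Each coordinate lies in at most $L=2\log_2k+1$ bands, so
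\begin{equation}\label{eq:band}
\sum_\ell\|y_i^\ell\|^2\le L .
\end{equation}
Put $U=W-\E[W\mid\cP_\ell]$ and $U'=W'-\E[W\mid\cP_\ell]$. By the triangle inequality, $\|f-\E[f\mid\cP_\ell]\|_{L^2}\le2a_\ell+b_\ell+c_\ell$, where
\[
a_\ell^2=\sum_{i,j}\E\ip{U_j}{z_i^\ell}^2,\qquad
b_\ell^2=\sum_i\E\ip{U'_{J_i}}{y_i^\ell}^2,\qquad
c_\ell^2=\sum_i\E\ip{U_{J_i}}{y_i^\ell}^2 .
\]
We bound the three resulting sums in \eqref{eq:chain} in turn.

\emph{Outside the band.} For a coordinate $a$ outside the band we have $\E U_{ja}^2\le v_{ja}\min(1,a/2^\ell)^2$. This is immediate for $a>2^\ell$. For $a\le2^\ell/k^2$ it holds because $\cP_\ell$ refines $\cQ_\ell$. By the choice of basis,
\[
a_\ell^2\le\sum_{j,a}\lambda_av_{ja}\min(1,a/2^\ell)^2 .
\]
For $t\ge0$ let $V_t$ be the sum of $v_{ja}$ over all $j$ and all $2^t\le a<2^{t+1}$. Then $\sum_tV_t\le k$, and $\sum_t2^t\lambda_{2^t}\le2n$ since the eigenvalues decrease. Therefore
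\[
\sum_\ell2^{\ell/2}a_\ell\le\sum_t\sqrt{\lambda_{2^t}V_t}\,\sum_\ell2^{\ell/2}\min(1,2^{t+1-\ell})\lesssim\sum_t\sqrt{2^t\lambda_{2^t}V_t}\le\sqrt{2nk}.
\]

\emph{Inside the band, the copy.} Given $\cP_\ell$, the index $J_i$ is independent of $U'$. So \eqref{eq:subg} gives $b_\ell^2\le5\sigma_\ell^2\sum_i\|y_i^\ell\|^2$. By Cauchy--Schwarz, \eqref{eq:budget} and \eqref{eq:band},
\[
\sum_\ell2^{\ell/2}b_\ell\le\sqrt{5nkL}.
\]

\emph{Inside the band, the maximizer.} Here $J_i$ depends on $U$. However, it is the same index at every step, so we need only one union bound for all the steps together. Let $D^t=\E[W\mid\cP_{t+1}]-\E[W\mid\cP_t]$, so that $U=\sum_{g\ge0}D^{\ell+g}$. For fixed $i$ and $g$, define
\[
S_j=\sum_\ell\frac{\ip{D^{\ell+g}_j}{y_i^\ell}^2}{\sigma_{\ell+g}^2},
\]
omitting terms with $\sigma_{\ell+g}=0$, whose numerators vanish. By conditional Jensen, the first bound of \eqref{eq:subg} also holds with $D^t$ in place of $W-\E[W\mid\cP_t]$. Since $\|y_i^\ell\|\le1$, concavity then gives
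\[
\E\Big[\exp\Big(\frac{\ip{D^{\ell+g}_j}{y_i^\ell}^2}{7\sigma_{\ell+g}^2}\Big)\Bigm|\cP_{\ell+g}\Big]\le2^{\|y_i^\ell\|^2}.
\]
The earlier terms of $S_j$ are determined by $\cP_{\ell+g}$. Iterating and using \eqref{eq:band}, we get $\E e^{S_j/7}\le2^L$. Hence
\[
\E S_{J_i}\le\E\max_jS_j\le7\ln(k2^L)\lesssim\log k .
\]
Now put $c_{\ell,g}^2=\sum_i\E\ip{D^{\ell+g}_{J_i}}{y_i^\ell}^2$, so that $c_\ell\le\sum_gc_{\ell,g}$. We have just shown that $\sum_\ell c_{\ell,g}^2/\sigma_{\ell+g}^2\lesssim n\log k$ for each $g$. By Cauchy--Schwarz and \eqref{eq:budget},
\[
\sum_\ell2^{\ell/2}c_\ell\le\sum_g2^{-g/2}\sum_\ell\big(2^{(\ell+g)/2}\sigma_{\ell+g}\big)\frac{c_{\ell,g}}{\sigma_{\ell+g}}\lesssim\sqrt{nk\log k}.
\]
Substituting the three bounds in \eqref{eq:chain} proves the theorem.
\end{proof}

\subsection{Empirical risk minimization}

\begin{cor}
For all $n\ge1$ and $k\ge2$, $\Dev(n,k)=O(\sqrt{k\log k/n})$. The same bound holds for the expected excess risk of empirical risk minimization, and hence for $\Delta(n,k)$.
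\end{cor}

\begin{proof}
Projecting centers onto $B$ does not increase the risk, so we may restrict to $c\in B^k$. We have
\[
\min_j\|x-c_j\|^2=\|x\|^2-\max_j\big\langle(2c_j,-\|c_j\|^2),(x,1)\big\rangle,
\]
and the two vectors on the right have norms at most $\sqrt5$ and $\sqrt2$. The class of maxima contains the zero function, so an absolute value inside its Rademacher average costs at most a factor $2$. Symmetrization therefore gives
\[
\Dev(n,k)\le\frac2{\sqrt n}+4\sqrt{10}\,\Rad(n,k).
\]
The expected excess risk of an empirical minimizer is at most $2\,\Dev(n,k)$.
\end{proof}

Theorem~\ref{thm:upper} also sharpens the analysis of follow-the-leader in~\cite{BRS}. For $k$ actions and i.i.d.\ linear losses, its expected regret after $n$ rounds is $O(\sqrt{nk\log k})$.

\subsection{What remains open}

The factor $\log\log k$ in Theorem~\ref{thm:minimax} comes from interleaving $\log_2T$ codewords to obtain clusters of size $T$. We do not know whether it can be avoided. The regime $n\to\infty$ appears to need a different construction. Our lines all beat the large clusters by a constant, but they are not exactly tied with one another, whereas the argument from random fluctuations needs ties up to order $1/\sqrt n$. For fixed $k$, we know only that $\limsup_n\sqrt n\,\Delta(n,k)$ lies between constant multiples of $\sqrt k$ and $\sqrt{k\log k}$.

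\appendix
\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

Let $m=d/(2\eta^2)=80000d$, and let $V$ be the image of a uniformly random linear map $\FF_2^d\to\FF_2^m$. Linearly independent messages are sent to independent uniform words. We show that each property holds with probability tending to $1$ as $d\to\infty$.

For (a), Hoeffding's inequality shows that a uniform word has bias above $2\eta$ with probability at most $e^{-2\eta^2m}=e^{-d}$. Take a union bound over the nonzero messages. The zero word has bias $1$, so this also shows that the map is injective.

For (b), the number $(1-\eta)m/2$ is an integer, and the binary entropy of $(1-\eta)/2$ is at least $1-\eta^2$ bits. So a uniform word has bias exactly $\eta$ with probability at least $2^{-\eta^2m}/(m+1)=2^{-d/2}/(m+1)$. The images of the nonzero messages are pairwise independent, and Chebyshev's inequality gives (b).

For (c) we follow the argument of Zyablov and Pinsker~\cite{ZP81} for list decoding of random linear codes. Let $\theta=\sqrt\eta/4$, $t=100/\eta$ and $m_0=2^t/\theta$. A sum $S$ of $t$ independent signs satisfies $\E e^{S^2/(4t)}\le\sqrt2$. Hence independent uniform words $v_1,\dots,v_t$ satisfy
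\[
\Pr\Big[\Big\|\sum_ls(v_l)\Big\|^2\ge t^2\theta^2m\Big]\le2^{m/2}e^{-t\theta^2m/4}=2^{m/2}e^{-25m/16}.
\]
There are at most $2^{dt}=2^{m/2}$ tuples of $t$ independent messages, and $25/16>\ln2$. So with probability tending to $1$, this event occurs for none of them.

Suppose now that the average $\mu$ of $s(v)$ over some set of at least $m_0$ codewords has $\|\mu\|>2\theta\sqrt m$. The numbers $\ip{s(v)}\mu/(\|\mu\|\sqrt m)$ are at most $1$, and their average exceeds $2\theta$. So at least a $\theta$ fraction of them are at least $\theta$. This gives at least $2^t$ distinct codewords, among which there are $t$ linearly independent ones. Their sum $\sum_ls(v_l)$ has norm at least $t\theta\sqrt m$, which was excluded. Thus $\|\mu\|^2\le4\theta^2m=\eta m/4$. \qed

\end{document}
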